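\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\bP}{\bar\Phi}
\newcommand{\uFDP}{\mathrm{uFDP}}
\newcommand{\uFDR}{\mathrm{uFDR}}
\newcommand{\tL}{\widetilde L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{The Price of Uniformity: Sharp False Discovery Rate Bounds\\
for Persistent Graph Features under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycles and cliques of a graphical model depend on the threshold at which edges are retained. The KHAN algorithm of Liang, Liu, Zhou, Zhang and Lu selects these features at all thresholds at once. Its uniform false discovery rate (uFDR) was shown to be at most the nominal level $q$ when there are many strong signals and the edge statistics are weakly dependent. We remove both conditions and determine what this costs. For asymptotically linear edge estimators with arbitrary covariance and arbitrary true weights, the limiting uFDR is at most $q\log(1/q)+Cq$, with $C$ an absolute constant. In the worst case it is at least $q\log(1/q)/(1-q)$. The main tool is a new inequality: on any number of arbitrarily correlated Gaussian statistics, the level-$\alpha$ Simes test has size at most $\alpha+C\alpha^{5/4}$. The best previous bounds in this generality were $\ee\alpha$ for two-sided and $2\ee\alpha$ for one-sided tests. We also recover the nominal level $q$ under a weaker condition than the original one. For loops in a sparse Gaussian graphical model, any diverging number of strong loops is enough.
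\end{abstract}

\section{Introduction}

Much of the scientific content of a graphical model lies in configurations of several edges, such as loops among protein residues or cliques in a brain network. Which configurations are present depends on how strong an edge must be in order to count. Persistent homology deals with this by following the features as the threshold $\mu$ varies. An analyst who inspects all thresholds before reporting one needs an error guarantee that holds along the whole filtration.

\citet{KHAN} formalized this requirement through the uniform false discovery rate, the expected supremum over $\mu$ of the false discovery proportion, and proposed the KHAN algorithm to control it. Their main theorem (their Section 4.2) gives $\uFDR\le q+o(1)$ for a graph with $d$ nodes under two conditions. The number of strong features at the top of the filtration must grow faster than $\log d$, and few pairs of edge statistics may be appreciably correlated. The first condition excludes graphs with few or no cycles, where protection against spurious cycles matters most. It also fails whenever the filtration is followed until the last feature disappears.

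We ask what KHAN guarantees without these conditions. Let $U(q)$ be the supremum of its limiting uFDR over all models with asymptotically linear edge estimators. We prove that
\begin{equation}\label{eq:headline}
 q\log(1/q)\;\le\;U(q)\;\le\;q\log(1/q)+Cq,\qquad 0<q<1 .
\end{equation}
Neither the size of the graph nor the homological dimension enters this bound.

\subsection{Related Work}

False discovery rate (FDR) control for the edges of a Gaussian graphical model was obtained by \citet{Liu} through a second-moment argument under weak dependence, and \citet{KHAN} extend this type of argument to graph features. \citet{GHZ} bound the FDR of a single rejection set along a curve of null values. KHAN differs in that it selects anew at each level.

Under arbitrary dependence, the classical bound for the Benjamini--Hochberg (BH) procedure loses a factor logarithmic in the number of tests \citep{BY}. \citet{Su} showed that the FDR is governed by the \citet{Simes} statistic of the null $p$-values. For Gaussian statistics, \citet{Dobriban} found a two-sided example in which BH exceeds its level, \citet{Lei} proved lower bounds of order $q\sqrt{\log(1/q)}$, and \citet{SG} gave dimension-free bounds under decaying correlations.

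The closest work is \citet{Wei}. It shows that for every Gaussian correlation matrix the Simes test has size at most $\ee\alpha$ (two-sided) or $2\ee\alpha$ (one-sided). It deduces FDR bounds for BH with leading terms $\ee q\log(1/q)$ and $2\ee q\log(1/q)$. We use this inequality as an input. The leading constant one was known for a fixed number of tests \citep{LW,Zhang} and under restrictions on the signs or the sparsity of the correlations \citep{BY,LW,Zhang}. To our knowledge it has not been obtained uniformly over the number of tests and the correlation matrix.

\subsection{Our Contributions}

For persistent homology, Theorem~\ref{thm:main} bounds the uniform error of KHAN, and retains its power guarantee, with no signal or dependence condition. Theorem~\ref{thm:lower} shows that the bound is sharp, including its leading constant. In particular, the conclusion $\uFDR\le q+o(1)$ is false in this generality, for every $q$. Theorem~\ref{thm:nominal} restores that conclusion under a condition weaker than the one in \citet{KHAN}.

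For multiple testing, Theorem~\ref{thm:simes} lowers the leading constants $\ee$ and $2\ee$ of \citet{Wei} to the optimal value one. Proposition~\ref{prop:approx} transfers such inequalities to non-Gaussian, studentized estimators, with no restriction on their covariance and with $d$ allowed to be much larger than the sample size.

\subsection{Notations}

We write $\bP$ for the standard normal survival function and $\ee$ for Euler's number. The letter $e$ denotes an edge. The constants $c,C>0$ are absolute unless stated otherwise and may change between occurrences. Limits are taken as $n,d\to\infty$ with $q\in(0,1)$ fixed.

\section{Graph Feature Selection}

\subsection{Graphical Model and Persistent Homology}

We use the setting of \citet{KHAN}. Let $\bar E$ be the set of all pairs of $d$ nodes, with unknown weights $W^*_e$. The strength of $e$ is $|W^*_e|$ in Scenario (a) and $W^*_e$ in Scenario (b). For $\mu\ge0$, let $E^*(\mu)$ be the set of pairs whose strength exceeds $\mu$.

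For $E\subseteq\bar E$, let $Z_k(E)$ be the space of real $k$-cycles of the clique complex of $E$. Given $1\le K\le d-2$, put
\[
 Z(E)=\bigoplus_{k=1}^K Z_k(E),\qquad r(E)=\dim Z(E),\qquad
 \bar J=r(\bar E)=\sum_{k=1}^K\binom{d-1}{k+1}.
\]
Write $Z(\mu)=Z(E^*(\mu))$. For selected spaces $\hat Z(\mu)$ and $0\le\mu_0\le\mu_1\le\infty$, define
\[
 \uFDP=\sup_{\mu\in[\mu_0,\mu_1]}
 \frac{\dim\hat Z(\mu)-\dim(\hat Z(\mu)\cap Z(\mu))}{\max\{1,\dim\hat Z(\mu)\}},
 \qquad \uFDR=\E[\uFDP].
\]
The null fraction is $\pi_0=1-r(E^*(\mu_1))/\bar J$.

\subsection{KHAN Algorithm}

Given estimates $\hat W_e$ with standard errors $\hat\sigma_e/\sqrt n$, the edge $p$-values are
\[
 \text{(a) } p_e(\mu)=2\bP\big(\sqrt n(|\hat W_e|-\mu)/\hat\sigma_e\big),\qquad
 \text{(b) } p_e(\mu)=\bP\big(\sqrt n(\hat W_e-\mu)/\hat\sigma_e\big).
\]
Let $E_\alpha(\mu)=\{e:p_e(\mu)\le\alpha\}$. KHAN computes, for all $\mu$, the following step-up rule, which we take as its definition:
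\begin{equation}\label{eq:khan}
 \hat\jmath(\mu)=\max\{0\le j\le\bar J: r(E_{qj/\bar J}(\mu))\ge j\},\quad
 \hat\alpha(\mu)=\frac{q\hat\jmath(\mu)}{\bar J},\quad
 \hat Z(\mu)=Z(E_{\hat\alpha(\mu)}(\mu)).
\end{equation}
Maximality of $\hat\jmath(\mu)$ gives $\dim\hat Z(\mu)=\hat\jmath(\mu)$.

\section{Theoretical Results}

Let $T_e=\sqrt n(\hat W_e-W^*_e)/\hat\sigma_e$. Our standing assumption concerns only the accuracy of the estimators.

\begin{assumption}\label{ass}
There are i.i.d.\ centered vectors $\xi_1,\dots,\xi_n\in\mathbb R^{\bar E}$, whose coordinates have unit variance and $\psi_1$-norm bounded by a constant, such that
\[
 \max_e\Big|T_e-n^{-1/2}\sum_{i=1}^n\xi_i(e)\Big|=o_P\big((\log d)^{-1/2}\big).
\]
Also $\PP(\max_e\hat\sigma_e\le\bar\sigma)\to1$ for a constant $\bar\sigma$, and $(\log d)^{16}=o(n)$.
\end{assumption}

The correlations $\rho_{ee'}=\E[\xi_1(e)\xi_1(e')]$ are unrestricted. This is the linear expansion assumed by \citet{KHAN}, with two changes. Our growth condition is weaker than their $\log d=O(\log n)$. Our remainder is smaller than their displayed condition allows. The smaller remainder is needed in either analysis, since a bias of $c/\sqrt{\log d}$ multiplies tail probabilities at heights of order $\sqrt{\log d}$ by a constant larger than one. Both of their examples satisfy Assumption~\ref{ass}; see Section~\ref{sec:examples}.

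\subsection{Theoretical Results for Persistent Homology}

Let $c_*=\ee$ in Scenario (a) and $c_*=2\ee$ in Scenario (b). With $C_0$ the absolute constant of Theorem~\ref{thm:simes} below, put
\[
 \Gamma(\alpha)=\min\{1,\;c_*\alpha,\;\alpha+C_0\alpha^{5/4}\},\qquad
 \kappa_n=\frac{\bar\sigma}{\sqrt n}\Big(3\sqrt{\log d}+\sqrt{2\log(\bar J/q)}\Big).
\]
For fixed $K$, the margin $\kappa_n$ is of order $\sqrt{\log d/n}$.

\begin{theorem}[uFDR and power without signal or dependence conditions]\label{thm:main}
Suppose Assumption~\ref{ass} holds. The weights $W^*$, the dimension $K$ and the interval $[\mu_0,\mu_1]$ may vary arbitrarily with $n$. Uniformly in $\gamma\in(0,1]$,
\[
 \PP(\uFDP\ge\gamma)\le\Gamma(\pi_0q/\gamma)+o(1).
\]
Consequently,
\[
 \uFDR\le\pi_0q\log\frac1{\pi_0q}+(1+4C_0)\pi_0q+o(1).
\]
Moreover, $\PP\big(Z(\mu+\kappa_n)\subseteq\hat Z(\mu)\text{ for all }\mu\ge0\big)\to1$.
\end{theorem}

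We do not compute $C_0$, but the term $c_*\alpha$ in $\Gamma$ gives the explicit bound $\uFDR\le c_*q\{1+\log(1/(c_*q))\}+o(1)$ when $c_*q\le1$. For example, in Scenario (a) the nominal level $0.003$ keeps the limiting uFDR below $0.05$. The next theorem shows that the logarithm cannot be removed.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $q\in(0,1)$ and $\epsilon>0$, there is a sequence of models satisfying Assumption~\ref{ass}, in Scenario (b) with $K=1$ and all $\rho_{ee'}\ge0$, such that
\[
 \liminf\uFDR\ge\frac{q\log(1/q)}{1-q}-\epsilon .
\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower} give \eqref{eq:headline}. Hence the largest nominal level that guarantees a limiting uFDR of at most $q$ in all these models is $(1+o(1))q/\log(1/q)$ as $q\downarrow0$. Note that $q\log(1/q)/(1-q)>q$ for every $q$. In the models of Theorem~\ref{thm:lower}, the FDR at each fixed $\mu$ is at most $q+o(1)$ by \citet{BY}, so the excess is caused entirely by uniformity in $\mu$.

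To state when there is no excess, we use the critical-edge multiplicities of \citet{KHAN}. List the pairs as $e_1,e_2,\dots$ by decreasing strength, let $E_{(i)}=\{e_1,\dots,e_i\}$, and put $\ell_{e_i}=r(E_{(i)})-r(E_{(i-1)})$. Fix any $\tau_n=o((\log d)^{-2})$ and define
\[
 r_n=r(E^*(\mu_1+\kappa_n)),\qquad
 \mathcal D_n=\sum_{e,e'\notin E^*(\mu_1)}\ell_e\ell_{e'}|\rho_{ee'}|\,\one\{|\rho_{ee'}|\ge\tau_n\}.
\]

\begin{theorem}[Control at the nominal level]\label{thm:nominal}
Under Assumption~\ref{ass}, if $r_n\ge1$ and $\mathcal D_n=o(\bar Jr_n)$, then $\uFDP\le\pi_0q+o_P(1)$ and $\uFDR\le\pi_0q+o(1)$.
\end{theorem}

In this notation, \citet{KHAN} assume $\pi_0\bar J+\bar S=o(\pi_0^2\bar Jr_n/\log d)$, where $\bar S$ counts correlated pairs of null critical edges. At their correlation cutoff, $\mathcal D_n\le\pi_0\bar J+\bar S$. Theorem~\ref{thm:nominal} therefore removes the factor $\pi_0^2/\log d$, and it weights each pair by the size of its correlation.

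\subsection{A Sharp Gaussian Simes Inequality}

\begin{theorem}\label{thm:simes}
There is an absolute constant $C_0$ with the following property. Let $(X_1,\dots,X_m)$ be centered Gaussian with unit variances and any correlation matrix, and let $w_j\ge0$ sum to one. Let $p_j=\bP(X_j)$ for all $j$, or $p_j=2\bP(|X_j|)$ for all $j$. Then for $0<\alpha<1$,
\[
 \PP\Big(\sum_jw_j\one\{p_j\le u\}\ge u/\alpha\text{ for some }u\in(0,1]\Big)
 \le\alpha+C_0\alpha^{5/4}.
\]
\end{theorem}

With equal weights, this is the event that the Simes test rejects. Its probability is exactly $\alpha$ under independence, so the leading term is optimal. Through the linking theorem of \citet{Su}, it follows that BH has FDR at most $q\log(1/q)+Cq$ whenever the null statistics are jointly Gaussian, whatever the non-null $p$-values are.

\subsection{Gaussian Graphical Model, Ising Model and General Features}\label{sec:examples}

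Consider a Gaussian graphical model whose precision matrix $\Theta$ has eigenvalues in $[1/\varrho,\varrho]$, absolute column sums at most $M_0$, and at most $s$ nonzero entries per column. Here $\varrho$ and $M_0$ are constants. For the debiased estimator based on CLIME, the remainder in Assumption~\ref{ass} is $O_P(s\log d/\sqrt n)$, with $\xi(uv)$ a standardized version of $\pm(\Theta X)_u(\Theta X)_v$ \citep{NLL}. Thus the assumption holds if $s^2\log^4d+\log^{16}d=o(n)$.

In the Ising model, $\hat W_{uv}$ is a sample mean of $X_uX_v$ minus a constant. By Hoeffding's inequality, Assumption~\ref{ass} holds if $\log^{16}d=o(n)$ and $\max_{u\ne v}|\E X_uX_v|$ is bounded away from one. Theorem~\ref{thm:main} applies to both models with no further condition on the graph.

\begin{corollary}\label{cor:ggm}
In the Gaussian graphical model above, $\uFDR\le\pi_0q+o(1)$ whenever $r_n/\max_e\ell_e\to\infty$. For $K=1$, it is enough that $r_n\to\infty$.
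\end{corollary}

For $K=1$, the sufficient condition given by \citet{KHAN} is $r_n/(s^2\log d)\to\infty$. Our bounds also cover their procedure for a prespecified list of subgraphs.

\begin{corollary}\label{cor:features}
Let $F_1,\dots,F_J\subseteq\bar E$, and let $\pi_0$ now be the fraction of them not contained in $E^*(0)$. Apply BH to the values $\max_{e\in F_j}p_e(0)$. Under Assumption~\ref{ass}, its FDP and FDR satisfy the first two bounds of Theorem~\ref{thm:main}.
\end{corollary}

All proofs are in the Supplementary Material.

\section{Conclusion}

Without signal or dependence conditions, the worst-case uniform error of KHAN is $q\log(1/q)+O(q)$. Three questions remain. Our lower bound uses a Gaussian mean model, so the worst case over sparse Gaussian graphical models may be smaller. Theorem~\ref{thm:simes} does not decide whether the two-sided Simes inequality holds with no remainder. It also does not settle the conjecture of \citet{Lei} on the FDR of BH at a single fixed level.

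\newpage
\appendix
\begin{center}\Large Supplementary Material\end{center}

Section~\ref{sec:prelim} fixes notation and states a Gaussian approximation. Section~\ref{sec:pf-khan} proves the results on KHAN. Section~\ref{sec:pf-simes} proves Theorem~\ref{thm:simes} and does not use Section~\ref{sec:pf-khan}. Section~\ref{sec:aux} proves the auxiliary results.

\section{Preliminaries}\label{sec:prelim}

Let $h=-\log\bP$. This is an increasing convex bijection from $\mathbb R$ to $(0,\infty)$, and $h(X)$ is standard exponential when $X$ is standard normal. Let $t=h^{-1}$. Mills' ratio gives
\begin{equation}\label{eq:mills}
 c\sqrt\lambda\le t(\lambda)\le h'(t(\lambda))\le C\sqrt\lambda,\qquad\lambda\ge1 .
\end{equation}
For nonnegative weights $w$ with total $|w|$, a vector $x$ and $\lambda\ge0$, define
\[
 L(\lambda;x)=\ee^\lambda\sum_jw_j\one\{h(x_j)\ge\lambda\},\qquad
 S_\Lambda(x)=\sup_{0\le\lambda\le\Lambda}L(\lambda;x),\qquad S=S_\infty .
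\]
We often use that $L(\lambda';x)\le\ee^{\lambda'-\lambda}L(\lambda;x)$ for $\lambda\le\lambda'$.

For one-sided $p$-values, $u^{-1}\sum_jw_j\one\{p_j\le u\}=L(\log(1/u);X)$. For two-sided $p$-values and $u<1$, the same ratio equals $L(\log(2/u);(X,-X))$, where each weight is split equally between $X_j$ and $-X_j$. In Scenario (a), all vectors are doubled in this way without further mention.

\citet[Corollary 2.2]{Wei} proves that, with equal weights, the probability in Theorem~\ref{thm:simes} is at most $\ee\alpha$ in the two-sided case and $2\ee\alpha$ in the one-sided case. Singular correlation matrices are allowed. Repeating coordinates gives rational weights, and approximation from above gives all weights. Thus every centered Gaussian $X$ with unit variances satisfies
\begin{equation}\label{eq:wei}
 \PP(S(X)\ge y)\le2\ee|w|/y,\qquad y>0,
\end{equation}
and $2\ee$ may be replaced by $\ee$ for a doubled vector.

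Under Assumption~\ref{ass}, Bernstein's inequality and a union bound show that the event
\[
 \Omega_n=\Big\{\max_e|T_e|<3\sqrt{\log d},\ \max_e\hat\sigma_e\le\bar\sigma\Big\}
\]
has probability tending to one. On $\Omega_n$, we have $L(\lambda;T)=0$ for $\lambda\ge\Lambda_*:=h(3\sqrt{\log d})$, and $\Lambda_*\le C\log d$. Let $G$ be centered Gaussian with covariance $(\rho_{ee'})$.

\begin{proposition}\label{prop:approx}
Suppose Assumption~\ref{ass} holds and fix $\epsilon>0$. Uniformly over deterministic weights $w$, over $0\le\Lambda\le\Lambda_*$ and over $y>0$,
\[
 \PP(S_\Lambda(T)\ge\ee^\epsilon y)\le\PP(S_\Lambda(G)\ge y)+o(1).
\]
\end{proposition}

\section{Proofs of Theorems on Persistent Homology}\label{sec:pf-khan}

\subsection{Proof of Theorem~\ref{thm:main}}

We first combine the critical edges of \citet{KHAN} with the pathwise comparison of \citet{Su}. A chain supported on cliques of both $E$ and $E'$ is supported on cliques of $E\cap E'$. Hence $Z(E)\cap Z(E')=Z(E\cap E')$. It follows that $Z(E\cap E_{(i)})/Z(E\cap E_{(i-1)})$ embeds in $Z(E_{(i)})/Z(E_{(i-1)})$, and it is zero unless $e_i\in E$. Since $E^*(\mu)$ is an initial segment of the ordering, telescoping gives
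\[
 r(E)-\dim\big(Z(E)\cap Z(\mu)\big)\le\sum_{e\in E\setminus E^*(\mu)}\ell_e
 \qquad\text{for every }E\subseteq\bar E .
\]
Put $w_e=\ell_e/\bar J$ for $e\notin E^*(\mu_1)$, and $w_e=0$ otherwise. Then $|w|=\pi_0$. Let $U_e=2\bP(|T_e|)$ in Scenario (a) and $U_e=\bP(T_e)$ in Scenario (b). If $\mu\le\mu_1$ and $e\notin E^*(\mu)$, then $e\notin E^*(\mu_1)$ and $p_e(\mu)\ge U_e$. By \eqref{eq:khan}, whenever $\hat\jmath(\mu)\ge1$ the false discovery proportion at level $\mu$ is at most
\begin{equation}\label{eq:path}
 \frac q{\hat\alpha(\mu)}\sum_ew_e\one\{U_e\le\hat\alpha(\mu)\}\le qS(T).
\end{equation}
The right side does not depend on $\mu$, so $\uFDP\le qS(T)$.

On $\Omega_n$ we have $S(T)=S_{\Lambda_*}(T)$. Proposition~\ref{prop:approx}, inequality \eqref{eq:wei}, and Theorem~\ref{thm:simes} with normalized weights now give
\[
 \PP(\uFDP\ge\gamma)\le\Gamma(\ee^\epsilon\pi_0q/\gamma)+o(1)
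\]
uniformly in $\gamma$. Since $\Gamma(\ee^\epsilon\alpha)\le\ee^{5\epsilon/4}\Gamma(\alpha)$ and $\Gamma\le1$, we may let $\epsilon\downarrow0$. Integrating over $\gamma$, with the range split at $\pi_0q$, proves the bound on the uFDR.

For power, work on $\Omega_n$. Each $e\in E^*(\mu+\kappa_n)$ has test statistic at least $\sqrt{2\log(\bar J/q)}$ at level $\mu$. Since $2\bP(x)\le\ee^{-x^2/2}$ for $x\ge0$, this gives $p_e(\mu)\le q/\bar J$. If $r(E^*(\mu+\kappa_n))=0$, there is nothing to prove. Otherwise \eqref{eq:khan} yields
\begin{equation}\label{eq:jlower}
 \hat\jmath(\mu)\ge r(E^*(\mu+\kappa_n))\ge1,
\end{equation}
and all these edges are selected. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{The model.} Put $\beta=(1-q)/q$, so that $q(1+\beta)=1$. Fix $\gamma\in(0,1/2)$, and choose $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{eq:epschoice}
 (1-\varepsilon)q\{(1-\varepsilon)(1+\gamma)+\beta\}>1,\qquad
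 q(1/\gamma+\beta)<\beta/\varepsilon .
\end{equation}
For a large integer $M$, let $z_M=\bP^{-1}(1/M)$ and $\delta=\log(\beta/\varepsilon)/z_M$. Take $n=d$, $[\mu_0,\mu_1]=[0,1]$, $\hat\sigma_e=1$ and $\hat W=W^*+G/\sqrt n$.

The $d-1$ edges at node $1$ have weight $2$. The number of remaining pairs is $\bar J$. An asymptotic fraction $\varepsilon$ of them are signals, with weight $\delta/\sqrt n$. The others have weight zero and form $M$ blocks of asymptotically equal size. The pairs in block $k$ share one standard normal coordinate $G_k$. These $M$ variables and all other coordinates of $G$ are independent. Assumption~\ref{ass} holds with Gaussian $\xi_i$.

With probability tending to one, all edges at node $1$ satisfy $p_e(\mu)\le q/\bar J$ for every $\mu\in[0,1]$. An edge set containing this star has rank equal to the number of its other edges. On this event, KHAN is BH applied to the $\bar J$ other pairs, and its false discovery proportion is the ordinary one.

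\emph{An unfavorable level.} Let $p_{(k)}$ be the order statistics of $\bP(G_1),\dots,\bP(G_M)$. Let $Q=\max_kk/(Mp_{(k)})$, attained at $k^*$. By the identity of \citet{Simes}, $1/Q$ is uniform on $(0,1)$. Chernoff's bound gives $\PP(p_{(k)}\le k/((1+\gamma)M))\le\ee^{-c_\gamma k}$ with $c_\gamma>0$. Hence the event
\[
 \mathcal A_M=\{1+\gamma\le Q\le1/\gamma,\ k^*\le\log M\}
\]
differs from $\{1+\gamma\le Q\le1/\gamma\}$ by a set whose probability vanishes as $M\to\infty$.

Put $z=\bP^{-1}(p_{(k^*)})$ and $s_M=\varepsilon\bP(z-\delta)/\bP(z)$. On $\mathcal A_M$ we have $\gamma/M\le\bP(z)\le(\log M)/M$. So $z/z_M\to1$ and $s_M\to\beta$, uniformly on $\mathcal A_M$. As $y$ runs from $0$ to $\delta$, the ratio $\bP(z-y)/\bP(z)$ runs from $1$ to $s_M/\varepsilon$. By \eqref{eq:epschoice}, for large $M$ there is therefore $y\in(0,\delta)$ with
\[
 \alpha^*:=\bP(z-y)=(1-\varepsilon)q\{(1-\varepsilon)Q+s_M\}\bP(z).
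\]
Condition on $G_1,\dots,G_M$ in $\mathcal A_M$, take $\mu=y/\sqrt n$, and let $d\to\infty$. The fraction of the $\bar J$ pairs with $p_e(\mu)\le\alpha^*$ tends in probability to $\{(1-\varepsilon)Q+s_M\}\bP(z)$, which exceeds $\alpha^*/q$. Thus $\hat\alpha(\mu)\ge\alpha^*$ with probability tending to one. On that event $\hat\alpha(\mu)=\bP(\hat z-y)$ for some $\hat z\le z$.

By the Glivenko--Cantelli theorem, the proportion of signals among the discoveries is
\[
 \frac{q\varepsilon\bP(\hat z-\delta)}{\bP(\hat z-y)}+o_P(1)
 \le\frac{q\varepsilon\bP(z-\delta)}{\bP(z-y)}+o_P(1)
 =\frac{s_M}{(1-\varepsilon)\{(1-\varepsilon)Q+s_M\}}+o_P(1).
\]
The inequality holds because $h$ is convex and $y<\delta$, so the ratio increases in $\hat z$. All other discoveries are false.

Take expectations, and let $d\to\infty$, $M\to\infty$, $\varepsilon\to0$ and $\gamma\to0$, in that order. The resulting lower bound on the uFDR tends to
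\[
 \E\frac Q{Q+\beta}=\int_0^1\frac{du}{1+\beta u}=\frac{q\log(1/q)}{1-q}.
\]
Suitable fixed values of $\gamma$, $\varepsilon$ and $M$ therefore prove the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:nominal}}

On $\Omega_n$, inequality \eqref{eq:jlower} gives $\hat\alpha(\mu)\ge qr_n/\bar J$ for all $\mu\le\mu_1$. By \eqref{eq:path},
\[
 \uFDP\le qS_\Lambda(T),\qquad\Lambda=\min\{\Lambda_*,\log(2\bar J/(qr_n))\}.
\]
By Proposition~\ref{prop:approx}, it suffices to show that $S_\Lambda(G)\le\pi_0+o_P(1)$.

For standard normals with correlation $\rho$, the indicators of exceeding $t=t(\lambda)$ have covariance at most $|\rho|\ee^{-\lambda}$, by Gebelein's maximal correlation inequality. By Plackett's identity, this covariance also equals
\[
 \int_0^\rho\frac{\ee^{-t^2/(1+u)}}{2\pi\sqrt{1-u^2}}\,du .
\]
For $|\rho|\le\tau_n$ and $\lambda\le\Lambda_*$, Mills' ratio bounds the integral by $C\tau_n(1+\lambda)\ee^{-2\lambda}$. Hence $L(\lambda;G)$ has mean $\pi_0$ and variance at most $C\tau_n(1+\lambda)+\ee^\lambda\mathcal D_n/\bar J^2$.

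The sum of these variances over the multiples of $\epsilon$ in $[0,\Lambda]$ is at most
\[
 C_\epsilon\{\tau_n\log^2d+\mathcal D_n/(q\bar Jr_n)\}=o(1).
\]
By Chebyshev's inequality, $L(\lambda;G)\le\pi_0+\epsilon$ at all these points with probability tending to one. Then $S_\Lambda(G)\le\ee^\epsilon(\pi_0+\epsilon)$. This proves the bound on the uFDP, and the bound on the uFDR follows because $\uFDP\le1$. \qed

\subsection{Proofs of Corollaries~\ref{cor:ggm} and~\ref{cor:features}}

In the Gaussian graphical model, Isserlis' formula gives
\[
 |\rho_{uv,u'v'}|\le\varrho^2|\Theta_{uu'}\Theta_{vv'}+\Theta_{uv'}\Theta_{vu'}|.
\]
So $\sum_{e'}|\rho_{ee'}|\le\varrho^2M_0^2$ and $\mathcal D_n\le\varrho^2M_0^2\bar J\max_e\ell_e$, and Theorem~\ref{thm:nominal} applies. For $K=1$, adding an edge raises the rank by at most one.

For Corollary~\ref{cor:features}, assign to each false $F_j$ one of its pairs outside $E^*(0)$. Let $w_e$ be the number of features assigned to $e$, divided by $J$. Then $|w|=\pi_0$ and \eqref{eq:path} holds with the BH threshold. The rest of the proof of Theorem~\ref{thm:main} is unchanged. \qed

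\section{Proof of Theorem~\ref{thm:simes}}\label{sec:pf-simes}

By doubling, it suffices to prove that, when $|w|=1$,
\begin{equation}\label{eq:goal}
 \PP(S(X)\ge a)\le a^{-1}+Ca^{-5/4}
\end{equation}
for all $a$ larger than an absolute constant. Smaller $a$ are covered by enlarging $C$.

We condition on one coordinate exceeding a threshold and move that threshold upward. This is the device behind the positive dependence theorem of \citet{BY}, and it is also used by \citet{Wei}. With nonnegative correlations, the resulting path makes at most one first crossing of level $a$, which gives the bound $1/a$. Negative correlations can undo a crossing and allow another. We bound the extra crossings within each dyadic range of thresholds, and then show that few ranges matter.

\subsection{Three Lemmas}

Let $a\ge10$ and $b\ge a$, and let $\eta\le1/10$ be an integer power of two. The \emph{grid} is $\eta\mathbb Z\cap[2,\infty)$. For a grid point $\lambda$, put
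\[
 \tL(\lambda;x)=\frac1\eta\int_{\lambda-\eta}^\lambda L(v;x)\,dv .
\]
Draw an index $i$ with law $w$, independently of $X$. Let $\rho_j$ be the correlation between the $j$th and $i$th coordinates, and put $R_j=X_j-\rho_jX_i$. Independently, let $\zeta=\mathsf E-\eta\mathsf U$, where $\mathsf E$ is standard exponential and $\mathsf U$ is an independent uniform variable on $[0,1]$. Define the path
\[
 x_\lambda=t(\lambda+\zeta),\qquad X^\lambda_j=R_j+\rho_jx_\lambda .
\]
Given $i$, the vector $R$ is independent of $X_i$. Given also $h(X_i)\ge v$, the variable $h(X_i)$ has the law of $v+\mathsf E$. Therefore, for measurable $F\ge0$,
\begin{equation}\label{eq:tilt}
 \E[\tL(\lambda;X)F(X)]=\E F(X^\lambda).
\end{equation}

We call $I_k=[2^k,2^{k+1})$ the $k$th \emph{scale}, for $k\ge0$. It is an \emph{$a$-visit} of $x$ if $L(v;x)\ge a$ for some $v\in I_k$. Let $\cN_a(x)$ be the number of $a$-visits. Since $L(v;x)\le\ee^v$ and $a\ge10$, the inequality $L(v;x)\ge a$ forces $v>2$.

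Given $i$, the coordinates of $R$ are centered Gaussian with variances at most one. At thresholds $v\ge1$, where $t(v)>0$, standardizing them and discarding the degenerate ones can only increase $L(v;R)$. Thus bounds for unit-variance vectors apply to $R$ at these thresholds.

For grid points $\lambda<\lambda'$, define the loss
\[
 \Delta(\lambda,\lambda')=[\tL(\lambda;X^\lambda)-\tL(\lambda;X^{\lambda'})]_+ .
\]

\begin{lemma}[Counting crossings]\label{lem:count}
Let $\mathcal B$ be a finite set of consecutive grid points and $D$ a Borel set. Call $\lambda\in\mathcal B$ a \emph{record} if $X^\lambda\in D$ and there is $y\in[(1-3\eta)a,(1-2\eta)a]$ such that
\[
 \tL(\lambda;X^\lambda)\ge y\quad\text{and}\quad
 \tL(\lambda';X^\lambda)<y\text{ for all }\lambda'\in\mathcal B\text{ with }\lambda'<\lambda .
\]
Let $\lambda_1<\dots<\lambda_p$ be the records. Then
\begin{multline*}
 \PP\big(X\in D,\ L(v;X)\ge a\text{ for some }v\in\mathcal B+[0,\eta)\big)\\
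 \le\frac1{(1-3\eta)a}\,\E\Big[\one\{p\ge1\}
 +\sum_{l<p}\min\Big\{1,\frac{\Delta(\lambda_l,\lambda_{l+1})}{\eta a}\Big\}\Big].
\end{multline*}
\end{lemma}

\begin{lemma}[Size of the losses]\label{lem:loss}
Let $0<y_0\le b$. There are nonnegative functions $S^-,\Xi_1,\Xi_2,\dots$ of $(i,R)$ with
\[
 \PP(S^-\ge y)\le2\ee/y,\qquad\sum_k\E\,\Xi_k\le C\log(\ee b/y_0),
\]
and with the following properties. Every loss satisfies $\Delta(\lambda,\lambda')\le2S^-$. If $\lambda_1<\dots<\lambda_p$ are grid points in $I_k$ with $L(\lambda_l-\eta;X^{\lambda_l})\le b$ for every $l$, then
\[
 \sum_{l<p}\Delta(\lambda_l,\lambda_{l+1})\le C\eta^{-1}(y_0+\Xi_k).
\]
\end{lemma}

Call scale $k\ge1$ \emph{active} if $\tL(\lambda;X^\lambda)\ge(1-3\eta)a$ for some grid point $\lambda\in I_k$. A scale containing a record is active.

\begin{lemma}[Dichotomy]\label{lem:dich}
There is a deterministic integer $1\le H\le C\log(b/(\eta a))$ such that every active scale $k$ with $2^k\ge\zeta$ satisfies at least one of the following.
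\begin{itemize}
\item[(I)] Scale $k-1$ or scale $k$ is a $(1-5\eta)a$-visit of $R$.
\item[(II)] For every grid point $\lambda'\ge2^{k+H}$, there is $v\in[2^{k-1},2^{k+H}]$ with $L(v;X^{\lambda'})\ge b$.
\end{itemize}
\end{lemma}

At most $2\cN_{(1-5\eta)a}(R)$ scales satisfy (I). The number $N_\zeta$ of scales $k\ge1$ with $2^k<\zeta$ has mean at most one.

\subsection{Few Scales Are Visited}

\begin{proposition}\label{prop:visits}
There is an absolute constant $a_0$ such that $\E\cN_a(X)\le C/a$ for all $a\ge2a_0$, all centered Gaussian vectors $X$ with unit variances, and all weights with $|w|\le1$.
\end{proposition}

\begin{proof}
Fix $m$, and let $f(a)$ be the supremum of $\E\cN_a(X)$ over vectors with at most $m$ coordinates and weights with $|w|\le1$. In bounding $f$, we may assume $|w|=1$.

We first check that $af(a)$ is bounded. If $L(v;X)\ge a$, then some $j$ satisfies $b_j\le v\le h(X_j)$, where $b_j=\max\{0,\log(a/(mw_j))\}$. When this interval is nonempty, it meets at most $2+h(X_j)-b_j$ scales. Hence $f(a)\le\sum_j3\ee^{-b_j}\le3m/a$. For a constant $a_0\ge10$ to be chosen, it follows that
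\[
 F:=\sup_{a>a_0}a\,\theta_a^3f(a)<\infty,\qquad\theta_a:=1-a_0/a .
\]

Fix $a>a_0$. Let $\eta$ be the power of two in $(\theta_a/20,\theta_a/10]$, and put
\[
 b=a_0a,\qquad y_0=\eta^2a,\qquad a'=(1-5\eta)a .
\]
Take $H$ from Lemma~\ref{lem:dich}, and define
\[
 D_k=\{x:L(v;x)<b\text{ for all }v\in[2^{k-H-1},2^{k+1})\}.
\]
Then $\sum_{k\ge1}\PP(X\notin D_k)\le(H+2)f(b)$. For each $k\ge1$, apply Lemma~\ref{lem:count} to the grid points of $I_k$, with $D=D_k$. Let $\cR$ be the number of scales containing a record. Summing over $k$ and using Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:rec1}
 \E\cN_a(X)\le(H+2)f(b)+\frac Ca\Big\{\E\cR+\frac{\log(\ee b/y_0)}{\eta^2a}\Big\}.
\end{equation}

To bound $\cR$, call scale $k$ \emph{exceptional} if $\tL(2^k;X^{2^k})<a$ and $X^{2^k}\notin D_k$. By \eqref{eq:tilt}, the expected number of exceptional scales is at most
\[
 a\sum_k\PP(X\notin D_k)\le a(H+2)f(b).
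\]
If scale $k$ satisfies (II), then scale $k+H$ contains no record, and it is active or exceptional.

Consider the scales with $2^k\ge\zeta$ in one residue class modulo $H$, in increasing order. Apart from the first of them, a scale containing a record is active, and its predecessor is inactive or satisfies (I). The number of steps from an inactive to an active scale exceeds the number of opposite steps by at most one. Each opposite step either starts at a scale satisfying (I) or ends at an exceptional scale. So the number of scales in this class that contain a record is at most
\[
 2+2\,\#\{\text{scales satisfying (I)}\}+\#\{\text{exceptional scales}\},
\]
with both counts taken within the class. Summing over the classes and adding $N_\zeta$,
\begin{equation}\label{eq:rec2}
 \E\cR\le2H+1+4f(a')+a(H+2)f(b).
\end{equation}

Now $a'\ge(a+a_0)/2$, so $\theta_{a'}\ge\theta_a/2$ and $f(a')\le16F/(a\theta_a^3)$. Also $\theta_b\ge1/2$, so $f(b)\le8F/(a_0a)$. Both $H$ and $\log(\ee b/y_0)$ are at most $C\log(a_0/\eta)$, and $\theta_a\log(a_0/\eta)\le C\log a_0$. Insert \eqref{eq:rec2} in \eqref{eq:rec1}, multiply by $a\theta_a^3$, and take suprema. This gives
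\[
 F\le C\log a_0+C\,\frac{\log a_0}{a_0}\,F,
\]
where $C$ depends on neither $a_0$ nor $m$. Choose $a_0$ so that the coefficient of $F$ on the right is at most $1/2$. Since $F$ is finite, it is bounded by an absolute constant. The claim follows because $\theta_a\ge1/2$ for $a\ge2a_0$.
\end{proof}

\subsection{Proof of (\ref{eq:goal})}

Let $a$ be large, and let $\eta$ be the power of two in $(a^{-1/4}/2,a^{-1/4}]$. Put $b=a^2$ and $y_0=1$. Apply Lemma~\ref{lem:count} with $D=\{x:S(x)<b\}$ and with $\mathcal B$ any finite initial segment of the grid. Let $\cR$ be the number of scales containing a record.

If scale $k$ satisfies (II), then $X^{\lambda'}\notin D$ for every $\lambda'\ge2^{k+H}$, so there are no records from that point on. Lemma~\ref{lem:dich} therefore gives
\[
 \cR\le H+N_\zeta+2\cN_{a/2}(R),\qquad H\le C\log a .
\]
By Proposition~\ref{prop:visits}, $\E\cN_{a/2}(R)\le C/a$. In particular, $\E\cR\le C\log a$.

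By Lemma~\ref{lem:loss}, consecutive records in a common scale contribute to the sum in Lemma~\ref{lem:count} a total expectation of at most
\[
 \frac C{\eta^2a}\Big(\E\cR+\sum_k\E\,\Xi_k\Big)\le\frac{C\log a}{\eta^2a}.
\]
There are at most $\cR$ pairs of consecutive records in different scales, and each contributes at most $\min\{1,2S^-/(\eta a)\}$. The tail bound on $S^-$ shows that this minimum has mean at most $C\log a/(\eta a)$. Since $N_\zeta$ is independent of $S^-$, these pairs contribute at most
\[
 (H+1)\frac{C\log a}{\eta a}+2\,\E\cN_{a/2}(R)\le\frac{C\log^2a}{\eta a}.
\]
Let $\mathcal B$ increase to the whole grid, and use \eqref{eq:wei} to bound $\PP(X\notin D)$. We obtain
\[
 \PP(S(X)\ge a)\le\frac{2\ee}{a^2}+\frac1{(1-3\eta)a}\Big(1+\frac{C\log^2a}{\eta^2a}\Big)
 \le\frac1a+\frac C{a^{5/4}} .
\]
This proves \eqref{eq:goal} and Theorem~\ref{thm:simes}. \qed

\section{Proofs of Auxiliary Results}\label{sec:aux}

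\subsection{Proof of Lemma~\ref{lem:count}}

If $L(v;x)\ge a$ with $v\in[\lambda,\lambda+\eta)$, then $\tL(\lambda;x)\ge\ee^{-2\eta}a\ge(1-2\eta)a$. Fix $y$ in the stated interval. Let $A_\lambda(y)$ be the set of $x\in D$ for which $\lambda$ is the first point of $\mathcal B$ with $\tL(\lambda;x)\ge y$. By \eqref{eq:tilt}, the probability in the lemma is at most
\[
 \sum_{\lambda\in\mathcal B}\frac{\E[\tL(\lambda;X)\one\{X\in A_\lambda(y)\}]}{y}
 \le\frac{\E N(y)}{(1-3\eta)a},\qquad
 N(y):=\#\{\lambda\in\mathcal B:X^\lambda\in A_\lambda(y)\}.
\]
Every point counted by $N(y)$ is a record. Put $M_l=\tL(\lambda_l;X^{\lambda_l})$ and $M'_l=\tL(\lambda_l;X^{\lambda_{l+1}})$. Since $\lambda_{l+1}$ is a record, $M'_l<M_{l+1}$.

Suppose $\lambda_k<\lambda_{k'}$ are successive points counted by $N(y)$. Let $l$ be the largest index in $[k,k')$ with $M_l\ge y$. If $l+1=k'$, then $M'_l<y$ by the definition of $A_{\lambda_{k'}}(y)$. Otherwise $M'_l<M_{l+1}<y$. Different successive pairs give different indices $l$, so
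\[
 N(y)\le\one\{p\ge1\}+\sum_{l<p}\one\{M'_l<y\le M_l\}.
\]
Averaging over $y$ in an interval of length $\eta a$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:loss}}

Condition on $i$. For $\nu\ge0$, let $\mathcal J_\nu=\{j:2^{-\nu-1}<-\rho_j\le2^{-\nu}\}$, let $\omega_\nu$ be its total weight, and put
\[
 S_\nu=\sup_{v\ge1}\ee^v\sum_{j\in\mathcal J_\nu}w_j\one\{h(R_j)\ge v\}.
\]
Define $S^-$ in the same way using all $j$ with $\rho_j<0$. By \eqref{eq:wei}, $\PP(S_\nu\ge y)\le2\ee\omega_\nu/y$ and $\PP(S^-\ge y)\le2\ee/y$. Also $\sum_\nu\omega_\nu\le1$.

Coordinate $j$ enters $\tL(\lambda;x)$ as $w_j$ times a nondecreasing function of $x_j$. This function vanishes below $t(\lambda-\eta)$ and is at most $\ee^\lambda$. By \eqref{eq:mills}, it is Lipschitz with constant $C\ee^\lambda\sqrt\lambda/\eta$, and $0\le x_{\lambda'}-x_\lambda\le C(\lambda'-\lambda)/\sqrt\lambda$. Only coordinates with $\rho_j<0$ decrease along the path. Hence
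\begin{equation}\label{eq:lossbound}
 \Delta(\lambda,\lambda')\le\sum_\nu m_\nu(\lambda)
 \min\Big\{1,\frac{C2^{-\nu}(\lambda'-\lambda)}\eta\Big\},\qquad
 m_\nu(\lambda):=\ee^\lambda\sum_{j\in\mathcal J_\nu}w_j\one\{h(X^\lambda_j)\ge\lambda-\eta\}.
\end{equation}

Suppose $j$ is counted in $m_\nu(\lambda)$. Since $x_\lambda\ge t(\lambda-\eta)$, we have $R_j\ge(1+|\rho_j|)t(\lambda-\eta)$. Convexity of $h$ and \eqref{eq:mills} then give $h(R_j)\ge\lambda-\eta+c2^{-\nu}\lambda$. Consequently
\[
 \sum_\nu m_\nu(\lambda)\le2S^-,\qquad m_\nu(\lambda)\le2\ee^{-c2^{-\nu}\lambda}S_\nu .
\]
The first inequality proves $\Delta\le2S^-$.

For the points $\lambda_l$ in the lemma, we also have $m_\nu(\lambda_l)\le2b$ and $\sum_l(\lambda_{l+1}-\lambda_l)\le2^k$. So \eqref{eq:lossbound} gives
\[
 \sum_{l<p}\Delta(\lambda_l,\lambda_{l+1})
 \le\frac C\eta\sum_\nu2^{k-\nu}\min\{b,\ee^{-c2^{k-\nu}}S_\nu\}.
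\]
In the last sum, the terms with $S_\nu\le y_0$ add up to at most $Cy_0$. Let $\Xi_k$ be the sum of the other terms. For $s>0$, integrating the tail bound on $S_\nu$ gives
\[
 \E\big[\min\{b,\ee^{-cs}S_\nu\}\one\{S_\nu>y_0\}\big]
 \le2\ee\omega_\nu\,\ee^{-cs}\{1+cs+\log(b/y_0)\}.
\]
Multiply by $s=2^{k-\nu}$, and sum first over $k$ and then over $\nu$. This gives $\sum_k\E\,\Xi_k\le C\log(\ee b/y_0)$. \qed

\subsection{Proof of Lemma~\ref{lem:dich}}

Let $\lambda\in I_k$ witness that scale $k$ is active. Choose $v\in[\lambda-\eta,\lambda]$ with $L(v;X^\lambda)\ge(1-3\eta)a$, and put $\delta=\eta/h'(t(v))$. Split the indices with $X^\lambda_j\ge t(v)$ into those with $\rho_jx_\lambda\le\delta$ and the rest.

In the first group, $R_j\ge t(v)-\delta$, so $h(R_j)\ge v-\eta$ by convexity. Suppose this group carries at least a fraction $1-\eta$ of the combined weight of the two groups. Then
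\[
 L(v-\eta;R)\ge\ee^{-\eta}(1-\eta)(1-3\eta)a\ge(1-5\eta)a .
\]
Since $v-\eta\in I_{k-1}\cup I_k$, alternative (I) holds.

Otherwise the second group carries a fraction at least $\eta$. Its members have $\rho_j>\delta/x_\lambda$. For $\lambda'\ge\lambda$, they therefore satisfy $X^{\lambda'}_j\ge t(v)+\delta(x_{\lambda'}/x_\lambda-1)$. By convexity,
\[
 h(X^{\lambda'}_j)\ge v+\eta(x_{\lambda'}/x_\lambda-1).
\]
Let $u=\log\{b/(\eta(1-3\eta)a)\}$. If $2^k\ge\zeta$ and $\lambda'\ge2^{k+H}$, then \eqref{eq:mills} gives $x_{\lambda'}/x_\lambda\ge c2^{H/2}$. Take $H=\lceil2\log_2(Cu/\eta)\rceil$ with $C$ large. Then $\eta(x_{\lambda'}/x_\lambda-1)\ge u$ and $v+u\in[2^{k-1},2^{k+H}]$. It follows that
\[
 L(v+u;X^{\lambda'})\ge\ee^u\eta(1-3\eta)a=b,
\]
which is (II). Finally, $H\le C\log(b/(\eta a))$. \qed

\subsection{Proof of Proposition~\ref{prop:approx}}

We use the soft-maximum Lindeberg method of \citet{Chatterjee} and \citet{CCK}, applied to the logarithm of the Simes ratio. It suffices to prove the claim with $8\epsilon$ in place of $\epsilon$, for $0<\epsilon<1$. We may assume $|w|>0$.

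Let $\delta=\epsilon/h'(t(\Lambda_*))$, which is of order $\epsilon/\sqrt{\log d}$. Convexity of $h$ and the bound $S_\Lambda\ge|w|$ give, for $0<\lambda\le\Lambda$ and $l=1,2$,
\begin{equation}\label{eq:shift}
 \ee^\lambda\sum_jw_j\one\{x_j\ge t(\lambda)-l\delta\}\le\ee^{l\epsilon}S_\Lambda(x).
\end{equation}
Let $V=n^{-1/2}\sum_i\xi_i$. By Assumption~\ref{ass} and \eqref{eq:shift}, $S_\Lambda(T)\le\ee^\epsilon S_\Lambda(V)$ with probability tending to one.

Let $\varphi(z)=1/(1+\ee^{-z})$, $\theta=\{\Lambda_*+\log(1/\epsilon)\}/\delta$ and $\beta=\epsilon^{-1}\log(1+\Lambda_*/\epsilon)$. Put $A_0=|w|$ and
\[
 A_k(x)=\ee^{k\epsilon}\sum_jw_j\varphi\big(\theta(x_j-t(k\epsilon)+\delta)\big)
 \quad(1\le k\le\Lambda/\epsilon),\qquad
 g=\beta^{-1}\log\sum_kA_k^\beta .
\]
We have $\varphi(\theta\delta)\ge\ee^{-\epsilon}$ and $\varphi(-\theta\delta)\le\epsilon\,\ee^{-\Lambda_*}$. Together with \eqref{eq:shift}, these give $\ee^{-2\epsilon}S_\Lambda\le\max_kA_k\le\ee^{3\epsilon}S_\Lambda$. Hence
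\begin{equation}\label{eq:proxy}
 \log S_\Lambda-2\epsilon\le g\le\log S_\Lambda+4\epsilon .
\end{equation}

If functions $f_j$ of one variable satisfy $|f_j^{(l)}|\le B^l$ for $l=1,2,3$, then direct differentiation shows that $\log\sum_j\ee^{f_j}$ satisfies the same bounds with $CB$ in place of $B$. The first three derivatives of $\log\varphi$ are bounded by one. Applying the observation twice, the $l$th derivative of $g$ in a direction $z$ is at most $(C\beta\theta\|z\|_\infty)^l$ in absolute value, for $l=1,2,3$.

Let $\psi$ be smooth and nondecreasing, equal to zero on $(-\infty,0]$ and to one on $[\epsilon,\infty)$. Replace the $\xi_i$ one at a time by Gaussian vectors with the same covariance, and expand to third order. Uniformly in $s\in\mathbb R$,
\[
 |\E\psi(g(V)-s)-\E\psi(g(G)-s)|
 \le\frac{C_\epsilon(\beta\theta)^3}{\sqrt n}\big(\E\|\xi_1\|_\infty^3+\E\|G\|_\infty^3\big).
\]
Here $\theta=O(\log^{3/2}d)$, $\beta=O(\log\log d)$, and the two moments are $O(\log^3d)$. So the right side is $O(\log^8d/\sqrt n)=o(1)$.

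Take $s=\log y+4\epsilon$. By \eqref{eq:proxy}, $S_\Lambda(V)\ge\ee^{7\epsilon}y$ implies $\psi(g(V)-s)=1$, and $\psi(g(G)-s)>0$ implies $S_\Lambda(G)\ge y$. Therefore
\[
 \PP(S_\Lambda(T)\ge\ee^{8\epsilon}y)\le\PP(S_\Lambda(G)\ge y)+o(1),
\]
uniformly in $w$, $\Lambda$ and $y$. \qed

\end{document}
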